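\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\NN}{\mathbf{N}^{\ast}}
\newcommand{\ord}{\operatorname{ord}}
\newenvironment{dem}{\par\noindent{\em Proof\/:} }{\hfill$\Box$\par\medskip}

\newtheorem{defi}{Definition}[section]
\newtheorem{lema}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{nota}[defi]{Remark}
\newtheorem{algor}[defi]{Algorithm}
\newtheorem{ejplo}[defi]{Example}

\begin{document}

\title{Adjoints of plane curves by splitting of monomials\\
and computation of Riemann-Roch spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Campillo and Farr\'an that a basis of
$\cL(G)$ can be computed from symbolic Hamburger-Noether expressions, for any
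rational divisor $G$ on the normalization of an absolutely irreducible plane
curve. The singularities and the characteristic are arbitrary. One decreasing
integer proves that the expressions are finite and carries the induction on
blowing-ups. One remark on the monomials of a Laurent polynomial replaces both
the local study of the conductor and Max Noether's $AF+BG$ theorem. The
computation of $\Omega(G)$ and of Weierstrass semigroups follows.

{\bf MSC2020}: 14Q05 -- 14H20 -- 11T71
\end{abstract}

\section{Introduction}

To write down one of Goppa's Algebraic Geometry codes (AG codes) one needs a
basis of a space $\cL(G)$ on a smooth curve $\tilde\chi$ over a finite field.
To decode a one-point code one also wants a Weierstrass semigroup, with a
function for each of its elements. Usually $\tilde\chi$ is known only through
a singular plane model $\chi$.

Campillo and Farr\'an solved both problems by running the method of Brill and
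Noether \cite{BN} on symbolic Hamburger-Noether expressions. Their main result,
\cite[Theorem 4.4]{CF}, is Theorem \ref{main} below. Their proof takes from the
literature the finiteness of Hamburger-Noether expansions, the formulas for the
adjunction divisor, the equivalence of the different notions of adjoint and the
Brill-Noether theorem (for these, see \cite{Camp,Gor,Casas,LR,Hache}). Our aim
is to prove the theorem, including what it needs from those theories, from the
first properties of valuations and differentials.

The simplest earlier treatments of these foundations that we know are the
following two. Berardini, Couvreur and Lecerf \cite{BCL} establish the
Brill-Noether method, valuations included, with Newton polygons, Hensel lifting,
resultants and Chinese remaindering, after generic changes of coordinates.
Fulton's paper \cite{FulAdj} is the closest to ours. We take from it the
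induction on blowing-ups and the classical rule for transforming $dx/f_Y$.
Fulton chooses a coordinate transversal to the curve, so that one chart of the
blowing-up suffices. He then localizes, proves that the new ring is finite over
the old one, finds a basis of the quotient, computes the conductor of this
extension and shows that such conductors multiply. The process stops by
finiteness of the normalization, or by a separate argument with power series,
and the global step is the $AF+BG$ theorem. That route also gives results which
are not needed here, for instance on non-reduced curves. There is moreover a
different algorithm for $\cL(G)$, due to Hess \cite{Hess}, which starts from
integral closures instead of adjoints.

Our approach is to keep {\em both} affine charts of the blowing-up, and not to
localize them. A function then has two expressions as a Laurent polynomial, and
sorting the monomials of their difference turns them into one polynomial
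(Lemma \ref{split}). This takes the place of the local algebra just described.
The same lemma, applied to the charts of the projective plane, takes the place
of the $AF+BG$ theorem. The induction runs on the number of zeros of one
function (Lemma \ref{mu}), so no separate resolution theorem is required. No
generic coordinates, factorization of power series or traces are used, nor is
the Riemann-Roch theorem.

The statements proved here are known, and our contribution is the proof. Its two
devices have classical origins. The sorting of monomials is the one in Serre's
computation of the cohomology of projective space \cite{Serre}, and Lemma
\ref{mu} is a form of the fact that polar curves are adjoint.

Section {\bf 2} constructs the symbolic expressions, section {\bf 3} deals with
adjunction, and section {\bf 4} completes the proof of the main theorem.
Weierstrass semigroups and codes are the subject of sections {\bf 5} and {\bf 6}.

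\section{Quadratic transforms and symbolic Hamburger-Noether expressions}

Throughout, $\F$ is a finite field or, more generally, a perfect field over
whose finite extensions one can compute and factor polynomials in one variable.
Let $k$ be its algebraic closure. The curve $\chi$ is given by an absolutely
irreducible form $F\in\F[X_0,X_1,X_2]$ of degree $m$. If $m=1$ we choose
coordinates so that $\chi$ is not a coordinate line. A {\em branch} is a place
$Q$ of $K=k(\chi)$, that is, a point of $\tilde\chi$ over $k$, and $v_Q$ is its
normalized valuation. For a polynomial or Laurent polynomial $h$, the least
total degree of its monomials is denoted by $\ord h$. It is additive on
products, and $\ord 0=\infty$.

\begin{defi}
A model is a pair $(x,y)$ with $K=k(x,y)$, together with an irreducible
$f\in k[X,Y]$ such that $f(x,y)=0$. A branch $Q$ is finite for the model if
$x$ and $y$ have no pole at $Q$, and its centre is then $(x(Q),y(Q))$. We write
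$A=k[x,y]$, and $B$ for the ring of functions without poles at finite branches.
\end{defi}

The charts $X_i\neq0$ give three {\em standard models}. We use the following
textbook facts (see \cite{FulBook} and \cite[Chapters 1, 3 and 4]{Sti}).

\begin{description}
\item[(F1)] Each point of $f=0$ is the centre of some branch. The ring $B$ is
the integral closure of $A$. It is a Dedekind domain whose maximal ideals are
the finite branches, so it has elements with prescribed non-negative orders at
finitely many of them.

\item[(F2)] A non-singular point is the centre of exactly one branch. If it is
the origin and $f_Y(0,0)\ne0$, then $x$ is a local parameter. If $f=0$ has no
singular point, then $A=B$.

\item[(F3)] The differentials of $K$ form a one-dimensional $K$-space. It is
spanned by $dt$ for any local parameter $t$ at any branch $Q$, and
$v_Q(\varphi\,dt)=v_Q(\varphi)$. A non-zero function or differential has
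finitely many zeros and poles.

\item[(F4)] As $\F$ is perfect, integral closure and conductor commute with the
extension from $\F$ to $k$. The {\em rational branches} (places of $\F(\chi)$)
are the Galois orbits of branches, with the same valuations, and the degree of
a rational branch is the size of the orbit.
\end{description}

Since $f$ is irreducible over $k$, the derivatives $f_X,f_Y$ do not both vanish
identically on the curve. From $f_X\,dx+f_Y\,dy=0$ we get a unique differential
$\omega\neq0$ with
$$dx=f_Y\,\omega,\qquad dy=-f_X\,\omega .$$
For a finite branch put $d_Q=-v_Q(\omega)$. Translating the coordinates or
exchanging them does not affect $A$ or $B$, and changes $\omega$ at most in
sign. In particular, (F2) gives $d_Q=0$ when the centre of $Q$ is non-singular.

Suppose that the origin has multiplicity $e=\ord f\geq1$ and that $x\ne0$. The
{\em first transform} is the model $(x,y/x)$ with equation $f_1$, where
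$$f(X,XY)=X^e f_1(X,Y).$$
Here $f_1$ is irreducible, because it is so after inverting $X$ and it is not
divisible by $X$. Differentiating this identity gives, on the curve,
$f_Y=x^{e-1}(f_1)_Y$ and $f_X+(y/x)f_Y=x^e(f_1)_X$. Hence
$dx=(f_1)_Y\,x^{e-1}\omega$ and $d(y/x)=-(f_1)_X\,x^{e-1}\omega$. If $y\neq0$,
the {\em second transform} $(y,x/y)$ is the first transform of $(y,x)$. Marking
the objects attached to the two transforms by indices $1$ and $2$, we have
\begin{equation}\label{omega}
\omega_1=x^{e-1}\omega,\qquad \omega_2=-y^{e-1}\omega .
\end{equation}
If $e\geq2$ both transforms exist, since $f$ is irreducible. A branch is then
finite for the model if and only if it is finite for at least one transform.

Now fix a coordinate $u$ of the initial model with $du\neq0$. In each model
obtained from it by translations, exchanges and transforms, $u$ is a polynomial
$U(x,y)$. Thus
$$du/\omega=U_Xf_Y-U_Yf_X$$
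is a non-zero element of $A$ vanishing at all singular points. We count its
zeros:
$$\mu=\sum_{Q\ \mathrm{finite}}v_Q(du/\omega)\ \geq 0 .$$
Translations and exchanges do not change $\mu$.

\begin{lema}\label{mu}
If the origin is singular, then $\mu_1<\mu$ and $\mu_2<\mu$.
\end{lema}

\begin{dem}
All terms of $\mu$ are non-negative. On passing to $\mu_1$, each term either
disappears or, by (\ref{omega}), decreases by $(e-1)v_Q(x)\geq0$. For a branch
centred at the origin, both the term and $(e-1)v_Q(x)$ are positive. The case
of $\mu_2$ is symmetric.
\end{dem}

The {\em successors} of the origin are the origins of the following models:
$(x,\,y/x-a)$, for each root $a$ of $f_1(0,Y)$, and $(y,\,x/y)$, if
$f_2(0,0)=0$. A branch centred at the origin is centred at exactly one
successor. It is of the first kind if $v_Q(x)\le v_Q(y)$, and of the second
kind otherwise. Conversely, a branch centred at a successor is centred at the
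origin.

\begin{algor}\label{HN}
Given a closed point of $\chi$, adjoin its coordinates in a standard model to
$\F$ and translate it to the origin. While the current point is singular,
factor $f_1(0,Y)$ over the current field and continue separately with:
\begin{description}
\item[(i)] $(x,\,y/x-a)$ for each irreducible factor $\Phi$, where $a$ is a
symbolic root, that is, the class of the variable modulo $\Phi$;
\item[(ii)] $(y,\,x/y)$, if $f_2(0,0)=0$.
\end{description}
At a non-singular point, exchange the coordinates if $f_Y(0,0)=0$, and stop.
\end{algor}

Consider a path which ends at a model $(t,w)$ with equation $g$. A step (ii) is
an exchange followed by a step (i) with $a=0$. Put $Z_0=x$ and $Z_{-1}=y$,
after the initial exchange if there is one. Composing the steps between
consecutive exchanges gives lines
$$Z_{j-1}=a_{j,1}Z_j+\ldots+a_{j,s_j}Z_j^{s_j}+Z_j^{s_j}Z_{j+1}
\qquad(0\le j\le r),$$
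where $Z_r=t$, $Z_{r+1}=w$ and possibly $s_r=0$. These lines and the equation
$g(t,w)=0$ are the {\em symbolic Hamburger-Noether expression} of the path.
As $g_Y(0,0)\neq0$, the function $t$ is a local parameter, and undetermined
coefficients give any desired number of terms of the series $w(t)$.
Substitution then gives $x(t)$ and $y(t)$. This is the {\em lazy
parametrization}, and it computes the order of any non-zero function in finitely
many steps.

\begin{prop}\label{tree}
The algorithm stops. Its paths correspond bijectively to the rational branches
at the given point, and the field reached by a path has the degree of its
rational branch. For a branch $Q$ one has
\begin{equation}\label{dQ}
d_Q=\sum_p m_{p,Q}\,(e_p-1),
\end{equation}
where $p$ runs over the points of the path, $e_p$ is the multiplicity at $p$,
and $m_{p,Q}$ is the smaller of the orders at $Q$ of the two coordinates at $p$.
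\end{prop}

\begin{dem}
By Lemma \ref{mu} a path has at most $\mu$ steps. If all the roots in $k$ were
followed, the ends would correspond bijectively to the branches, by (F2). The
Galois group of the current field permutes the successors as it permutes the
roots. So taking one root of each irreducible factor selects one end in each
orbit. The stabilizer of an end consists of the automorphisms fixing all the
adjoined elements, which gives the degree. Finally, by (\ref{omega}) the step at
$p$ raises $v_Q(\omega)$ by $m_{p,Q}(e_p-1)$, and the last value is $0$.
\end{dem}

\begin{ejplo}\label{ex}
Let $F=X_0^3X_2^2+X_0^4X_2+X_1^5$ over $\F_2$. The only singular point is
$(0:0:1)$. With $x=X_1/X_2$ and $y=X_0/X_2$ we have $f=Y^3+Y^4+X^5$. There is
one path, with multiplicities $3,2,1$, and its expression is
$$y=xZ_1,\qquad x=Z_1t,\qquad Z_1+Z_1^3t+t^2=0 .$$
At the corresponding branch $P$ the functions $t,Z_1,x,y$ have orders
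$1,2,3,5$, and $d_P=3\cdot2+2\cdot1=8$.
\end{ejplo}

\section{Adjunction via splitting of monomials}

The local and the global results of this section both come from the next lemma.

\begin{lema}\label{split}
Let $S$ be a polynomial ring over $k$, and let $X,Y$ be two of its variables.
Let $f\in S$, $\alpha\in S[1/X]$ and $\beta\in S[1/Y]$ satisfy
$\alpha-\beta=fc$, where no monomial of $c\in S[1/(XY)]$ has negative exponents
in both $X$ and $Y$. Let $c'$ be the sum of the terms of $c$ with negative
exponent in $X$. Then $\alpha-fc'\in S$.
\end{lema}

\begin{dem}
In the equality $\alpha-fc'=\beta+f(c-c')$, the left side has no negative power
of $Y$ and the right side has no negative power of $X$.
\end{dem}

\begin{lema}\label{glue}
Let the origin of a model have multiplicity $e\ge2$, and let $s$ be $e-1$ or $e$.
If $\varphi\in x^sA_1\cap y^sA_2$, then $\varphi\in A$, and every polynomial
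representing $\varphi$ has order at least $s$.
\end{lema}

\begin{dem}
Represent $\varphi$ by $\alpha\in X^sk[X,Y/X]$ and by $\beta\in Y^sk[Y,X/Y]$.
Both have order at least $s$. Their difference vanishes on the curve, so it is
$fc$ for a Laurent polynomial $c$, and $\ord c\geq s-e\geq-1$. Hence no monomial
of $c$ has two negative exponents. By Lemma \ref{split}, $\alpha-fc'$ is a
polynomial. It represents $\varphi$ and has order at least $s$. Any other
representative differs from it by a multiple of $f$, and $\ord f\geq s$.
\end{dem}

For any model we now put
$$I=\{\varphi\in K\;|\;\varphi\,\omega\ \mbox{has no pole at a finite branch}\}.$$
Thus $\varphi\in I$ means that $v_Q(\varphi)\ge d_Q$ for all finite $Q$.

\begin{thm}\label{cond}
\begin{description}
\item[(a)] One has $I\subseteq A$. If the origin has multiplicity $e\geq2$,
every polynomial representing an element of $I$ has order at least $e-1$.
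\item[(b)] $I$ is the conductor $\{\varphi\;|\;\varphi B\subseteq A\}$.
\end{description}
\end{thm}

\begin{dem}
(a) We use induction on $\mu$. If there is no singular point, then $I=B=A$.
Otherwise, move any singular point to the origin, and let $\varphi\in I$. By
(\ref{omega}), $\varphi/x^{e-1}\in I_1$ and $\varphi/y^{e-1}\in I_2$. By Lemma
\ref{mu} and induction, $I_1\subseteq A_1$ and $I_2\subseteq A_2$. Now apply
Lemma \ref{glue} with $s=e-1$.

(b) We have $IB\subseteq I\subseteq A$. Conversely, suppose that
$\varphi B\subseteq A$ and that $\varphi\omega$ has a pole at a finite branch
$Q$. Multiplying $\varphi$ by an element of $B$ given by (F1), we find
$\psi\in A$ such that
\begin{quote}
$(\star)$\quad $\psi\omega$ has a simple pole at $Q$ and no other finite pole.
\end{quote}
It suffices to show that this situation recurs in a model with smaller $\mu$.

Since $\psi\in A$, we have $d_Q>0$, so the centre of $Q$ is singular. Move it to
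the origin, and choose a non-zero linear form $\lambda$ in $x,y$ with
$v_Q(\lambda)>\min\{v_Q(x),v_Q(y)\}$. The function $\lambda/x$ lies in $A_1$,
and it vanishes at $Q$ if $Q$ is finite for the first transform. Therefore
$$(\lambda\psi/x^e)\,\omega_1=(\lambda/x)\,\psi\omega$$
has no pole which is finite for that transform. By (a), $\lambda\psi\in x^eA_1$,
and likewise $\lambda\psi\in y^eA_2$. If the polynomial $h$ represents $\psi$,
Lemma \ref{glue} with $s=e$ gives $\ord(\lambda h)\ge e$, so $\ord h\geq e-1$.
Hence $\psi/x^{e-1}\in A_1$ and $\psi/y^{e-1}\in A_2$. By (\ref{omega}), the
corresponding one of these satisfies $(\star)$ in a transform for which $Q$ is
finite.
\end{dem}

Let $(x,y)=(X_1/X_0,X_2/X_0)$. The standard model $(1/x,y/x)$ has equation
$X^mf(1/X,Y/X)$, and the chain rule shows that its differential is
$-x^{m-3}\omega$. The third standard model is symmetric. So $d_Q$ is the same in
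all the standard models for which $Q$ is finite, and we can define
$$\cA=\sum_Q d_Q\,Q .$$
By Theorem \ref{cond}(b) and (F4), this is the divisor of the conductor of
$\chi$, called the {\em adjunction divisor}. This identification is the only use
of part (b). The divisor $\cA$ is rational and effective. It is computed by
(\ref{dQ}), or directly from the definition of $d_Q$, which is Dedekind's formula
$d_Q=\ord_t(f_Y/x'(t))$, or $\ord_t(f_X/y'(t))$ if $x'(t)=0$.

Let $\cF_n$ be the space of forms of degree $n$ over $\F$. For $H\in\cF_n$, the
divisor $\NN H$ has coefficient $v_Q(H/X_i^n)$ at $Q$, where $Q$ is finite in
the chart $X_i\neq0$. We give infinite coefficients to the multiples of $F$. The
form $H$ is an {\em adjoint} if $\NN H\geq\cA$. With this notation, the above
change of charts says that
\begin{equation}\label{can}
(\omega)=(m-3)\,\NN X_0-\cA .
\end{equation}
For a rational divisor $G$, let
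$\cL(G)=\{\varphi\in\F(\chi)^{\ast}\;|\;(\varphi)+G\ge0\}\cup\{0\}$.

\begin{thm}[Brill-Noether]\label{BNthm}
Let $H_0\in\cF_n$ be not divisible by $F$, and suppose that
$R=\NN H_0-\cA-G\geq0$. Then $H\mapsto H/H_0$ maps
$$V=\{H\in\cF_n\;|\;\NN H\geq\cA+R\}$$
onto $\cL(G)$, and its kernel consists of the multiples of $F$.
\end{thm}

\begin{dem}
Since $(H/H_0)+G=\NN H-\cA-R$, we need only write each $\varphi\in\cL(G)$ as
$H/H_0$ with $H\in\cF_n$. Put $S=k[X_0,X_1,X_2]$. We have
$(\varphi)+\NN H_0\geq\cA$, so Theorem \ref{cond}(a) shows that
$\varphi H_0/X_i^n$ is a polynomial in the coordinates of the $i$-th chart. Thus
$\varphi=\alpha_i/H_0$ on $\chi$, with $\alpha_i\in S[1/X_i]$ homogeneous of
degree $n$. Then
$$\alpha_i-\alpha_j=Fc_{ij},\qquad c_{ij}\in S[1/(X_iX_j)],\qquad
c_{01}=c_{02}-c_{12}.$$
By the last equality, no monomial of $c_{01}$ has negative exponents in both
$X_0$ and $X_1$. Lemma \ref{split} gives a form $H=\alpha_0-Fc_{01}'\in S$ of
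degree $n$, and $\varphi=H/H_0$.

To get coefficients in $\F$, write $\varphi=M/N$ with forms over $\F$ and
$F\nmid N$. Then $MH_0-NH=FC$ for some $C\in S$. Applying an $\F$-linear
projection of $k$ onto $\F$ to the coefficients of $H$ and $C$ preserves this
identity.
\end{dem}

\section{Computing bases for $\cL(G)$}

It remains to turn the inequality $\NN H\geq\cA+R$ into linear equations for
$H\in\cF_n$, where $R=\sum r_QQ$ is rational and effective. The first way is to
substitute the lazy parametrization of $Q$ into the local equation $h$ of $H$,
and to require
\begin{equation}\label{lin}
h(x(t),y(t))\equiv0\pmod{t^{\,d_Q+r_Q}} .
\end{equation}
One branch in each orbit is enough, as $H$ is defined over $\F$. We expand these
equations in an $\F$-basis of the field of the branch. By Proposition
\ref{tree}, this gives $\deg(\cA+R)$ linear equations over $\F$ in all.

This already suffices for the algorithm. The theorem of \cite{CF} also allows
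virtual passing conditions and Enriques' principle of discharge, and the next two
propositions justify these options. Once Theorem \ref{cond}(a) is available, the
arguments are the classical ones (compare \cite[Proposition 4.1]{CF} and
\cite[Chapter 4]{Casas}).

A {\em configuration} is a finite set of points of $\chi$ and iterated
successors, singular or not, which contains the predecessors of its members.
Give each of its points an integer weight $\nu_p$. At a point $p$ of $\chi$, let
$h_p$ be the local equation of $H$. At a successor $q$ of a point $p$, define the
{\em virtual transform}
$$h_q=h_p(X,X(Y+a))/X^{\nu_p}\qquad\mbox{or}\qquad h_q=h_p(XY,X)/X^{\nu_p},$$
according to the kind of successor. We say that $H$ {\em passes} through the
configuration if $\ord h_p\geq\nu_p$ for all $p$. Imposed in order, these
conditions are linear, and each of them makes the next transforms polynomials.

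\begin{prop}\label{virt}
Take all singular points $p$, iterated successors included, with weights
$e_p-1$. Add the first $r_Q$ non-singular points along each branch $Q$, with
weight $1$. Then $H$ passes through this configuration if and only if
$\NN H\geq\cA+R$.
\end{prop}

\begin{dem}
Let $\omega_p$ be the differential of the model at $p$. By (\ref{omega}), up to
and including the first non-singular point of a branch, one has
$h_p\omega_p=\pm h\omega$ on the curve. So if $H$ is an adjoint, Theorem
\ref{cond}(a) gives successively $\ord h_p\ge e_p-1$ at all singular $p$. We may
therefore assume these inequalities in both directions of the proof.

At the first non-singular point $p$ of $Q$, the polynomial $h_p$ then satisfies
$v_Q(h_p)=v_Q(h)-d_Q\geq0$. From there on, $\ord h_p\geq1$ means
$v_Q(h_p)\geq1$, and each step of weight $1$ divides by a local parameter at $Q$.
So the $r_Q$ further conditions hold exactly when $v_Q(h)-d_Q\geq r_Q$.
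\end{dem}

Fix a point $p$. At each later point $q$ let $\varepsilon_q$ be the equation of
the strict transform of the exceptional line of $p$. That is, $\varepsilon_q=X$
at the successors of $p$, and $\varepsilon_q$ is transformed afterwards with
weight $\ord\varepsilon_q$. One calls $q$ {\em proximate} to $p$, written
$q\to p$, if $\varepsilon_q(0,0)=0$. The substitutions above show that
$\varepsilon_q$ is then $X$ or $Y$, and that the points proximate to $p$ form
one chain starting at each successor of $p$.

\begin{prop}[Principle of discharge]\label{disch}
If $\nu_p<\sum_{q\to p}\nu_q$, then adding $1$ to $\nu_p$ and subtracting $1$
from each $\nu_q$ with $q\to p$ does not change the set of forms which pass.
Starting from the weights of Proposition \ref{virt}, this can be done only
finitely many times.
\end{prop}

\begin{dem}
Suppose that $H$ passes with the old weights. Along a chain of points proximate
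to $p$, the restriction of $h_q$ to the axis $\varepsilon_q=0$ has order at least
$\nu_q$, and this order drops by $\nu_q$ at the next point. So at the start of
the chain it is at least the sum of the weights of the chain. If
$\ord h_p=\nu_p$, these starting orders are the multiplicities of distinct linear
factors in the initial form of $h_p$. They add up to at most $\nu_p$, against the
hypothesis. Hence $\ord h_p\geq\nu_p+1$.

Thus passing with either system of weights implies $\ord h_p\geq\nu_p+1$. At the
points after $p$, the new transforms are $h_q/\varepsilon_q$ and the new weights
are $\nu_q-\ord\varepsilon_q$. So the old and new conditions are equivalent,
point after point.

If the process were infinite, take an earliest point $p$ at which it is applied
infinitely often. The weights before $p$ are eventually constant, while $\nu_p$
tends to infinity. But $F$ always passes, and its virtual transform at $p$ is
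eventually a fixed non-zero polynomial. This is a contradiction.
\end{dem}

If conjugate points are discharged together, the weights remain invariant under
the Galois group. Then it is again enough to impose the conditions at one point
of each orbit. We can now prove the theorem of Campillo and Farr\'an.

\begin{thm}\label{main}
Let $\chi$ be an absolutely irreducible plane curve over $\F$, given by a form
$F$ of degree $m$. Let $G$ be any rational divisor on $\tilde\chi$, given by
rational branches and coefficients. The following steps are effective and
produce a basis of $\cL(G)$ over $\F$.
\begin{description}
\item[(1)] Find the singular closed points of $\chi$.
\item[(2)] Find their symbolic Hamburger-Noether expressions, in successive
symbolic extensions of $\F$.
\item[(3)] Read off $\cA$. Find an adjoint $H_0$ of degree $n\geq m-3$, not
divisible by $F$, with $\NN H_0\geq\cA+G$, and compute $R=\NN H_0-\cA-G$.
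\item[(4)] Write $\NN H\geq\cA+R$ as a linear system for $H\in\cF_n$, by lazy
parametrizations or by virtual passing conditions, with or without discharge.
\item[(5)] Take a basis $H_1,\ldots,H_s$ of the solutions modulo the multiples
of $F$, and return $H_1/H_0,\ldots,H_s/H_0$.
\end{description}
\end{thm}

\begin{dem}
The common zeros of two coprime polynomials $f,h\in\F[X,Y]$ are computable.
Indeed, Euclid's algorithm in $\F(X)[Y]$ gives a non-zero element of
$(f,h)\cap\F[X]$. For a symbolic root $a$ of each of its irreducible factors, one
factors the non-zero polynomial $\gcd(f(a,Y),h(a,Y))$. For step (1), do this in
each chart with a non-zero partial derivative of $f$, and keep the points where
the other one vanishes too. Step (2) is Algorithm \ref{HN}, justified by
Proposition \ref{tree}. If each point is treated in the first chart containing
it, the list of choices made along a path is a unique name for its rational
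branch, so divisors can be added and compared.

In step (3), $\cA$ is given by (\ref{dQ}). Put $J=\cA+\max\{G,0\}$. For $n\geq m$,
the space $\cF_n$ modulo the multiples of $F$ has dimension
\begin{equation}\label{dim}
\binom{n+2}{2}-\binom{n-m+2}{2}=mn-\frac{m(m-3)}{2}.
\end{equation}
Choose $n\geq m$ such that this exceeds $\deg J$. By (\ref{lin}), the inequality
$\NN H_0\geq J$ amounts to $\deg J$ linear equations, so it has a solution not
divisible by $F$. To get $\NN H_0$, and hence $R$, find the common zeros of $F$
and $H_0$, apply Algorithm \ref{HN} there, and evaluate the orders of $H_0$ on
the lazy parametrizations.

Step (4) is given by (\ref{lin}), or by Propositions \ref{virt} and \ref{disch}.
Step (5) is linear algebra. Its output is a basis of $\cL(G)$ by Theorem
\ref{BNthm}, for every choice of $n$ and $H_0$ allowed in step (3).
\end{dem}

\begin{nota}
The same algorithm gives a basis of the space $\Omega(G)$ of differentials over
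$\F$ with divisor at least $G$. Indeed, by (\ref{can}),
$$\Omega(G)=\cL\big((m-3)\NN X_0-\cA-G\big)\cdot\omega .$$
\end{nota}

\section{Computing Weierstrass semigroups}

Let $P$ be a rational branch of degree one. Its Weierstrass semigroup $\Gamma_P$
is the set of pole orders at $P$ of the non-zero functions regular outside $P$.
We now recover the second result of Campillo and Farr\'an
\cite[Theorem 5.3]{CF}, using the triangulation which they describe after it.

\begin{thm}
By means of adjoints one can compute $\Gamma_P$ and, for each $l\in\Gamma_P$, a
function $\varphi_l\in\F(\chi)$ regular outside $P$ with $v_P(\varphi_l)=-l$.
\end{thm}

\begin{dem}
Put $p_a=(m-1)(m-2)/2$ and take $G=lP$ with $l\geq0$. B\'ezout's theorem gives
$\deg\NN H_0=mn$, so the system (\ref{lin}) has $mn-l$ equations. By (\ref{dim})
and Theorem \ref{BNthm}, $\dim\cL(lP)\geq l+1-p_a$. This dimension is the number
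of elements of $\Gamma_P$ in $[0,l]$, so there are at most $p_a$ gaps. If $l$ is
a gap, then $i$ or $l-i$ is a gap for each $i=0,\ldots,l$, whence $l+1\leq2p_a$.
In particular, $\Gamma_P$ contains all the integers from $c=2p_a+1$ on.

Compute a basis of $\cL((2c-1)P)$ by Theorem \ref{main}. Gaussian elimination on
its Laurent expansions at $P$, up to the constant term, gives a basis with
distinct pole orders. These orders are the elements $l<2c$ of $\Gamma_P$, and the
basis supplies their functions. For $l\geq2c$ put
$\varphi_l=\varphi_c\,\varphi_{l-c}$.
\end{dem}

\section{Application to AG codes}

Let $\F$ be finite, and let $P_1,\ldots,P_N$ be rational branches of degree one
outside the support of $G$. The associated AG code is the image of $\cL(G)$ under
evaluation at the $P_j$. A matrix whose rows span it is obtained by substituting
the lazy parametrization of each $P_j$ into the functions $H_i/H_0$ and taking
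constant terms. This works also when $P_j$ is centred at a singular point or at
a zero of $H_0$.

\begin{ejplo}
In Example \ref{ex} we have $\cA=8P$ and $\NN X_0=5P$. For $G=7P$ we can take
$H_0=X_0^3$, and then $R=0$. The ten monomials $x^iy^j$ with $i+j\le3$ have
distinct orders $3i+5j$ at $P$. Those of order at least $8$ are
$y^3,\,xy^2,\,x^2y,\,y^2,\,x^3,\,xy$. Dividing by $y^3$, and writing
$\xi=X_1/X_0$ and $\eta=X_2/X_0$, we get the basis
$$\{1,\ \xi,\ \xi^2,\ \eta,\ \xi^3,\ \xi\eta\}$$
of $\cL(7P)$, with pole orders $0,2,4,5,6,7$. Thus $\Gamma_P$ is generated by
$2$ and $5$. Over $\F_{16}$ the curve $\eta^2+\eta=\xi^5$ has $32$ affine points,
and evaluation at them gives a code with parameters $[32,6,\geq25]$.
\end{ejplo}

In conclusion, the correctness of the construction rests on two elementary
facts. Lemma \ref{mu} makes the Hamburger-Noether process finite, and Lemma
\ref{split} shows, first for a blowing-up and then for the projective plane, that
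every function of $\cL(G)$ is a quotient of adjoints.

\begin{thebibliography}{99}

\bibitem{BCL} E. Berardini, A. Couvreur and G. Lecerf, {\em A proof of the
Brill-Noether method from scratch}, ACM Commun. Comput. Algebra {\bf 57}, no. 4
(2024), 200--229; arXiv:2208.12725.

\bibitem{BN} A. Brill and M. Noether, {\em Ueber die algebraischen Functionen und
ihre Anwendung in der Geometrie}, Math. Ann. {\bf 7} (1874), 269--310.

\bibitem{Camp} A. Campillo, {\em Algebroid curves in positive characteristic},
Lecture Notes in Math. {\bf 813}, Springer (1980).

\bibitem{CF} A. Campillo and J. I. Farr\'an, {\em Symbolic Hamburger-Noether
expressions of plane curves and construction of AG codes}, arXiv:math/9910154
(1999), whose numbering we follow. See also Math. Comp. {\bf 71} (2002),
1759--1780.

\bibitem{Casas} E. Casas-Alvero, {\em Singularities of plane curves}, London
Math. Soc. Lecture Note Ser. {\bf 276}, Cambridge University Press (2000).

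\bibitem{FulBook} W. Fulton, {\em Algebraic curves}, Benjamin (1969).

\bibitem{FulAdj} W. Fulton, {\em Adjoints and Max Noether's Fundamentalsatz},
arXiv:math/0209203 (2002).

\bibitem{Gor} D. Gorenstein, {\em An arithmetic theory of adjoint plane curves},
Trans. Amer. Math. Soc. {\bf 72} (1952), 414--436.

\bibitem{Hache} G. Hach\'e, {\em Construction effective des codes
g\'eom\'etriques}, Ph.D. thesis, Univ. Paris 6 (1996).

\bibitem{Hess} F. Hess, {\em Computing Riemann-Roch spaces in algebraic function
fields and related topics}, J. Symbolic Comput. {\bf 33} (2002), 425--445.

\bibitem{LR} D. Le Brigand and J.-J. Risler, {\em Algorithme de Brill-Noether et
codes de Goppa}, Bull. Soc. Math. France {\bf 116} (1988), 231--253.

\bibitem{Serre} J.-P. Serre, {\em Faisceaux alg\'ebriques coh\'erents}, Ann. of
Math. {\bf 61} (1955), 197--278.

\bibitem{Sti} H. Stichtenoth, {\em Algebraic function fields and codes}, second
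edition, Grad. Texts in Math. {\bf 254}, Springer (2009).

\end{thebibliography}

\end{document}
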